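\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\sg}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\overline N}
\newcommand{\sgb}{\overline\sigma}

\title{\bf A short proof of relaxation in the time elapsed neuron network model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the time elapsed model, a network of neurons is described by an age-structured equation whose refractory period depends on the global activity. Pakdaman, Perthame and Salort proved that, under an explicit low connectivity condition, the activity converges exponentially to a constant and the firing threshold moves more slowly than the neurons age. Their proof establishes the regularity of the activity, differentiates it, bounds the threshold velocity and derives a delay equation, which is then iterated.

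We show that the convergence needs none of these preliminary steps. It follows from one upper and one lower bound on the mass of refractory neurons. The velocity bound follows separately from one finite difference identity. As complements, we remove the restriction on the maximal refractory period, and we verify in a single computation the periodic solutions which show that the remaining condition is sharp.
\end{abstract}

\noindent{\bf Key-words} Neuron networks, age-structured equations, desynchronization

\section{Introduction}

An assembly of excitatory neurons may discharge in a collective rhythm, or it may settle in an asynchronous state where the proportion of neurons firing per unit time is constant. The time elapsed model \cite{PPS1} is one of the simplest equations to display both behaviors. A neuron is described only by the time since its last spike, and the network acts on it by shortening its refractory period when the activity is high. One would like to know how strong this action can be before desynchronization fails.

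Pakdaman, Perthame and Salort gave an explicit sufficient condition in \cite[Theorem 2]{PPS2}, and they built periodic solutions for networks which violate it. Our purpose is to give a simpler proof of their desynchronization theorem, under the same assumptions.

Relaxation has since been studied by spectral methods \cite{MW,MQW}, by Doeblin's theorem \cite{CY} and by comparison principles for Volterra equations \cite{CCT}. These works cover more general firing rates. They perturb a linear equation and need the nonlinearity to be small enough, so they do not yield the explicit condition of \cite{PPS2}. The contraction property found in \cite{PRS} requires no smallness but concerns inhibitory networks. Networks with variable refractory periods are treated in \cite{KPS}, strong coupling with a fixed refractory period in \cite{TCPS}, and a survey can be found in \cite{CR}. For the theorem considered here, we know of no earlier proof other than the original one.

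That proof is a chain of five steps. The activity is shown to be Lipschitz continuous. The mass balance is then differentiated, which brings in the trace of the density on the moving threshold. The resulting equation bounds the threshold velocity. This bound implies that the threshold never overtakes a neuron, and so leads to an exact delay equation. Finally, the delay equation is iterated over successive time windows.

We keep from \cite{PPS2} the mass balance and the iteration over windows, and we dispense with the first four steps. The point is that an exact equation is not needed. Neurons younger than the \emph{lowest} recent threshold cannot have fired again, however the threshold has moved. This bounds the refractory mass from below, and the bound from above is immediate. Trapping a solution between bounds that improve at each step is a classical device for delay equations. Here it closes under precisely the condition of \cite{PPS2}.

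We recall the model in section \ref{sec:model}. Section \ref{sec:desync} contains the theorem and its entire proof. The next two sections are complements on which that proof does not depend. In section \ref{sec:long} we allow refractory periods of any length, and in section \ref{sec:periodic} we return to periodic solutions.

\section{The time elapsed model}
\label{sec:model}

Let $n(s,t)$ be the density of neurons whose last discharge, seen from time $t$, took place $s$ time units earlier, and let $N(t)$ be the activity. The model is
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
\partial_t n+\partial_s n+p(s,N(t))\,n=0,\qquad p(s,x)=\mathbb I_{\{s>\sg(x)\}},\\[2mm]
n(0,t)=N(t)=\displaystyle\int_{\sg(N(t))}^\infty n(s,t)\,ds,
\end{array}\right.
\end{equation}
with an initial probability density $0\le n^0\le 1$. The threshold $\sg$ is Lipschitz continuous and nonincreasing, and $0<\sg^-\le\sg(x)\le\sg^+=\sg(0)$.

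By a solution we mean a nonnegative, measurable, locally bounded function $N$, together with the density $n$ obtained from $n^0$ and $N$ along the characteristics,
\begin{equation}\label{eq:char}
n(s+h,t+h)=n(s,t)\exp\Big(-\int_0^h p\big(s+u,N(t+u)\big)\,du\Big),
\end{equation}
such that the second line of \eqref{eq:model} holds at each time.\footnote{If it is only required almost everywhere, then under \eqref{Z1} below we may redefine $N(t)$ on a null set as the fixed point of the contraction $x\mapsto\int_{\sg(x)}^\infty n(s,t)\,ds$. This does not change $n(\cdot,t)$ in $L^1$.}

We use three immediate consequences of the definition.

\noindent$\bullet$ Integrating \eqref{eq:model} in $s$ shows that the total mass remains $1$. In other words,
\begin{equation}\label{eq:mass}
1-N(t)=\int_0^{\sg(N(t))}n(s,t)\,ds .
\end{equation}
$\bullet$ It follows that $0\le N\le1$, and then $0\le n\le 1$ by \eqref{eq:char}.

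\noindent$\bullet$ For $0\le s\le t$, formula \eqref{eq:char} gives
\begin{equation}\label{eq:young}
n(s,t)\le N(t-s),\quad\text{with equality if }\ u\le\sg\big(N(t-s+u)\big)\ \text{ for all } u\in(0,s).
\end{equation}

\section{Asymptotic total desynchronization}
\label{sec:desync}

The first assumption of \cite{PPS2} limits the sensitivity of the threshold:
\begin{equation}\label{Z1}
0\le-\sg'(x)\le m<1 .
\end{equation}
The function $x(1+\sg(x))$ then increases strictly on $[0,1]$. It vanishes at $0$ and exceeds $1$ for $x\ge1$. Hence there is a unique steady activity $\Nb\in(0,1)$, defined by
\begin{equation}\label{eq:steady}
1-\Nb=\sgb\,\Nb,\qquad \sgb:=\sg(\Nb).
\end{equation}
The second assumption is $\sg^+<1-m\Nb$, which we write as
\begin{equation}\label{Z2}
q:=\sg^++m\Nb<1 .
\end{equation}

\begin{thm}[{\cite[Theorem 2]{PPS2}}]\label{th:main}
Assume \eqref{Z1} and \eqref{Z2}. Then every solution of \eqref{eq:model} has the following properties.

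\noindent{\rm(i)} The activity converges to $\Nb$ with an exponential rate. For all integers $k\ge0$,
$$
|N(t)-\Nb|\le q^k\qquad\forall t\ge k\sg^+ .
$$
{\rm(ii)} The activity is Lipschitz continuous, and $\sg(N(t+h))-\sg(N(t))\le mh$ for all $t\ge0$ and $h>0$. Wherever the derivatives exist,
$$
\frac{dN(t)}{dt}\,\sg'\big(N(t)\big)\le m<1 .
$$
\end{thm}

The two parts are proved independently of each other.

\subsection{Relaxation of the activity}

\noindent{\bf Proof of Theorem \ref{th:main} (i).}
The case $k=0$ holds because $N(t)$ and $\Nb$ belong to $[0,1]$. Assume the estimate for some $k$, set $\eps=q^k$ and take $t\ge(k+1)\sg^+$. Then $|N-\Nb|\le\eps$ on $[t-\sg^+,t]$. Consequently the lowest recent threshold and the present threshold,
$$
\sg_*=\inf_{t-\sg^+\le\tau\le t}\sg\big(N(\tau)\big)\qquad\text{and}\qquad \sg_t=\sg\big(N(t)\big),
$$
are both within $m\eps$ of $\sgb$, and $\sg_*\le\sg_t\le\sg^+$.

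By \eqref{eq:young}, we have $n(s,t)\le N(t-s)\le\Nb+\eps$ for $s\le\sg_t$, and $n(s,t)=N(t-s)\ge\Nb-\eps$ for $s\le\sg_*$. Inserting these bounds in \eqref{eq:mass}, we find
\begin{equation}\label{eq:squeeze}
\sg_*\,(\Nb-\eps)\;\le\;1-N(t)\;\le\;\sg_t\,(\Nb+\eps).
\end{equation}
We subtract \eqref{eq:steady} and obtain
$$
(\sg_*-\sgb)\Nb-\sg_*\eps\;\le\;\Nb-N(t)\;\le\;(\sg_t-\sgb)\Nb+\sg_t\eps .
$$
Therefore $|N(t)-\Nb|\le(m\Nb+\sg^+)\,\eps=q^{k+1}$. \hfill$\square$

\medskip
This argument uses no regularity of $N$, and it gives slightly more than the statement.

\noindent$\bullet$ The sign of $\sg'$ plays no role. Besides $0<\sg\le\sg^+$ and \eqref{Z2}, we only used $|\sg(x)-\sgb|\le m|x-\Nb|$ on $[0,1]$.

\noindent$\bullet$ Transmission delays are allowed. Let the threshold be $\sg(X(t))$, where $X(t)$ is an average of $N$ over $[t-D,t]$ with respect to any probability measure. The same lines give $|N(t)-\Nb|\le q^k$ for $t\ge k(\sg^++D)$.

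\subsection{Velocity of the threshold}

\noindent{\bf Proof of Theorem \ref{th:main} (ii).}
Set $\Delta=N(t+h)-N(t)$ and $\sg_t=\sg(N(t))$. By \eqref{Z1}, we have $\sg(N(t+h))=\sg_t-\mu\Delta$ for some $\mu\in[0,m]$. We split the boundary condition at time $t+h$ as
$$
N(t+h)=\int_{\sg_t-\mu\Delta}^{\sg_t+h}n(s,t+h)\,ds+\int_{\sg_t+h}^\infty n(s,t+h)\,ds .
$$
Since $0\le n\le1$, the first integral equals $\theta(h+\mu\Delta)$ for some $\theta\in[0,1]$, whatever the order of its endpoints. By \eqref{eq:char}, the second lies between $e^{-h}N(t)$ and $N(t)$, so it equals $N(t)-\ell h$ for some $\ell\in[0,1]$. Thus
\begin{equation}\label{eq:diff}
(1-\theta\mu)\,\Delta=(\theta-\ell)\,h .
\end{equation}
Because $1-\theta\mu\ge1-m>0$ and $\theta\mu-1\le\theta-\ell\le1$, we conclude that
$$
-h\le\Delta\le\frac h{1-m}.
$$
Hence $N$ is Lipschitz continuous, and the increment of the threshold is $-\mu\Delta\le mh$. The last assertion follows from $N'\ge-1$ and $-m\le\sg'\le0$. \hfill$\square$

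\medskip
Identity \eqref{eq:diff} is a finite difference form of the differential equation for $N$ in \cite{PPS2}. In this form it needs no prior regularity and no trace of $n$, and it replaces both Lemma 3 and Lemma 4 of that paper.

\section{Refractory periods of arbitrary length}
\label{sec:long}

The proof of part (ii) does not use \eqref{Z2}. With one further argument, this assumption can be removed from part (i) as well.

\begin{thm}\label{th:long}
Assume only \eqref{Z1}, and set $\kappa=1/(1-m\Nb)$ and $\rho=1-e^{-\kappa\sg^+}<1$. Then, for all integers $k\ge0$,
$$
|N(t)-\Nb|\le\kappa\sg^+\rho^{\,k}\qquad\forall t\ge(k+1)\sg^+ .
$$
\end{thm}

Since $\rho<\kappa\sg^+$, this also improves the bound $(\kappa\sg^+)^{k+1}$ obtained in the course of the proof in \cite{PPS2}. The first step below recovers the delay equation of \cite[Lemma 5]{PPS2}. The second is the contraction of the diameter used for consensus models with delay, see for instance \cite{HR}.

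\medskip
\noindent{\bf Proof of Theorem \ref{th:long}.}

\noindent{\bf First step.} By Theorem \ref{th:main} (ii), the function $b(t)=t-\sg(N(t))$ is nondecreasing. For $t\ge\sg^+$ and $0<u<s\le\sg(N(t))$, we thus have $b(t-s+u)\le b(t)\le t-s$. This is the condition for equality in \eqref{eq:young}, so \eqref{eq:mass} becomes
\begin{equation}\label{eq:delay}
N(t)+\int_{b(t)}^tN(\tau)\,d\tau=1 .
\end{equation}
Let $w(t)=\int_0^t(N(\tau)-\Nb)\,d\tau$, and write $\sg(N(t))-\sgb=-\mu(t)w'(t)$ with $\mu$ measurable and $0\le\mu\le m$. Together with \eqref{eq:steady}, equation \eqref{eq:delay} gives, for $t\ge\sg^+$,
\begin{equation}\label{eq:w}
w'(t)=c(t)\big[w(b(t))-w(t)\big],\qquad c(t)=\frac1{1-\mu(t)\Nb}\in[1,\kappa].
\end{equation}

\noindent{\bf Second step.} Let $I_k$ be the interval $w\big([k\sg^+,(k+1)\sg^+]\big)$. Set $t_0=(k+1)\sg^+$ and $E(t)=\exp(-\int_{t_0}^tc)$. For $t\ge t_0$, \eqref{eq:w} gives
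$$
w(t)=E(t)\,w(t_0)+\int_{t_0}^tc(\tau)\frac{E(t)}{E(\tau)}\,w(b(\tau))\,d\tau ,
$$
which is an average with nonnegative weights of total mass $1$. Since $\tau-\sg^+\le b(\tau)\le\tau-\sg^-$, we may advance by steps of length $\sg^-$ and find that $w(t)\in I_k$ for all $t\ge k\sg^+$.

For $t_0\le t\le t_0+\sg^+$, the weight $E(t)$ of $w(t_0)$ is at least $1-\rho$. Therefore $I_{k+1}\subset(1-\rho)w(t_0)+\rho I_k$. As $|w'|\le1$, we deduce that $|I_k|\le\rho^k|I_0|\le\rho^k\sg^+$. Finally, for $t\ge t_0$ both $w(t)$ and $w(b(t))$ belong to $I_k$, and \eqref{eq:w} gives $|N(t)-\Nb|\le\kappa|I_k|$. \hfill$\square$

\section{Periodic solutions}
\label{sec:periodic}

The profiles in this section, and the way to pass from them to the density, are those of \cite[Section 5]{PPS2}. We only treat the three families together, by means of \eqref{eq:delay}. For $\al>0$, set
$$
N^-=\frac1{2e^\al-1},\qquad N^+=e^\al N^-,\qquad \sg(x)=\al+\ln\frac{N^+}x\quad\text{on }[N^-,N^+],
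$$
with $\sg$ extended by constants outside this interval. Note that $2N^+-N^-=1$.

Given $0\le r<\al$ and $\al+r\le\delta\le T\le2\al$, let $N$ be the $T$-periodic function in the table below, where some intervals may be empty.
$$
\begin{array}{l|l|l}
t\in & N(t) & b(t)=t-\sg(N(t))\\ \hline
{[0,\al)} & N^+e^{-t} & -\al\\
{[\al,\al+r)} & N^+e^{r-t} & r-\al\\
{[\al+r,\delta)} & N^- & t-2\al\\
{[\delta,T)} & N^+e^{\al-t}\,(t-T+e^{T-\al}) & t-\al
\end{array}
$$
In the last line $N\ge N^+$, because $e^x-x$ increases for $x\ge0$. We also define
$$
F(\delta,T)=e^{-\al}(e^r-1+\delta-\al-r)+e^{\al-\delta}(1+\delta-T+e^{T-\al})-2 .
$$

\begin{thm}\label{th:per}
The function $N$ is the activity of a periodic solution of \eqref{eq:model} with mass $1$ in each of the following cases:

\noindent{\rm(a)} $r=0$ and $\delta=T=\al$;

\noindent{\rm(b)} $\delta=\al+r$, $T\ge2\al-r$ and $F(\delta,T)=0$;

\noindent{\rm(c)} $T=2\al$ and $F(\delta,T)=0$.

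\noindent Case {\rm(b)} occurs for every $r\in[\al/2,\al)$, and case {\rm(c)} for every $r\in[0,\al)$.
\end{thm}

\noindent$\bullet$ The Lipschitz constant of $\sg$ is $2e^\al-1$, which tends to $1$ as $\al\to0$. By case (a), the bound $1$ on $m$ in Theorem \ref{th:long} cannot be replaced by any larger number.

\noindent$\bullet$ Cases (a) and (c) are Theorems 3 and 5 of \cite{PPS2}. Case (b) corrects Theorem 4 of the arXiv version. The function $g$ which fixes the period there equals $F+1-e^{-y}-ye^{-\al}$ with $y=2\al-T$, rather than $F$. The restriction $T\ge2\al-r$, which we use to balance the jump at $t=\al$, is also absent there.

\medskip
\noindent{\bf Proof of Theorem \ref{th:per}.}

\noindent{\bf First step.} We show that $Q(t)=N(t)+\int_{b(t)}^tN$ is constant. On each interval of the table, $Q'=N'+N-b'N(b)=0$. For the third one we use periodicity, since it is empty unless $T=2\al$. Modulo $T$, the functions $N$ and $b$ can jump only at $\delta$ and, if $r>0$, at $\al$. If $r>0$, then $T-\al\le\al\le T-\al+r$, and so
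$$
\int_{-\al}^{r-\al}N=\int_{T-\al}^{\al}N+\int_\al^{T-\al+r}N=N^-(e^{2\al-T}-1)+N^-(e^r-e^{2\al-T})=N^-(e^r-1).
$$
This is the jump of $N$ at $\al$, so $Q$ is continuous there. Thus $Q$ is periodic and piecewise constant with at most one jump per period, and it must be constant. Integrating the table, we find
$$
Q(0)=N^++\int_{T-\al}^TN=1+N^+F(\delta,T)=1,
$$
where $F=0$ holds in case (a) by inspection.

\smallskip
\noindent{\bf Second step.} Define $n$ for $t\in\mathbb R$ by \eqref{eq:char} and $n(0,t)=N(t)$. It is periodic in $t$ and decays exponentially in $s$. The table shows that $b$ is nondecreasing. As in section \ref{sec:long}, it follows that $\int_0^{\sg(N(t))}n\,ds=\int_{b(t)}^tN=1-N(t)$. The total mass $M(t)$ therefore satisfies
$$
M'=N-\big(M-(1-N)\big)=1-M .
$$
Being periodic, $M$ is equal to $1$. Hence $\int_{\sg(N(t))}^\infty n\,ds=N(t)$, and \eqref{eq:model} holds.

\smallskip
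\noindent{\bf Third step.} It remains to find zeros of $F$. With $x=\al-r\in(0,\al]$, we use $e^{-\al}\le e^{-x}$ and $(1-x)e^x\le1$ to get
\begin{align*}
F(\al+r,\al+r)&=-(1-e^{-r})(1-e^{-x})\le0,\\
F(\al+r,2\al)&=e^x+e^{-x}-2-e^{-\al}\big(1-(1-x)e^x\big)\ge e^x-1-x>0,\\
F(2\al,2\al)&=e^{-x}+xe^{-\al}-1\le(1+x)e^{-x}-1<0 .
\end{align*}
The first two lines give a zero with $\delta=\al+r\le T$, and then $T\ge2\al-r$ as soon as $r\ge\al/2$. The last two lines give a zero with $T=2\al$. \hfill$\square$

\section{Conclusion}

The desynchronization condition of \cite{PPS2} is exactly what makes the two bounds \eqref{eq:squeeze} on the refractory mass contract. Regularity of the activity, the velocity of the threshold and the delay equation play no part in this mechanism, which is why it also tolerates transmission delays. They become useful for long refractory periods. With them, for instantaneous transmission, relaxation holds under the single sharp condition $\sup|\sg'|<1$.

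\end{document}
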